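\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Adj}{\operatorname{Adj}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\val}{\operatorname{val}}

\title{Algorithms for orbit closure separation for tensors of order three}
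\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the action of $\SL_n\times\SL_n\times\SL_n$ on $n\times n\times n$ tensors. For the analogous action of $\SL_n\times \SL_n$ on tuples of matrices, Derksen and Makam decide in polynomial time whether two orbit closures intersect. For tensors, the known approach eliminates all entries of an unknown group element and takes time $2^{O(n^2\log n)}$. We give a randomized algorithm that takes time $2^{O(n\log^3 n)}$ in characteristic $0$, and time $2^{O(n^{3/2}\log n)}$ in positive characteristic. It also applies to cubic forms and to alternating trilinear forms. The main step shows that, in characteristic $0$, every degeneration to a semistable tensor can be described by $O(n\log^2n)$ parameters. We also give a deterministic polynomial time algorithm, in every characteristic, for tensors in which all but two sides have bounded length.
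\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Throughout, $K$ is an algebraically closed field. Inputs defined over a subfield are discussed in Section~\ref{subfields}. Let $V$ be a rational representation of a reductive group $G$, and let $K[V]^G$ be its ring of invariant polynomials. Invariants cannot always tell two orbits apart, and the following theorem says exactly when they can.

\begin{theorem}[\cite{GIT}]
Two points $v,w\in V$ satisfy $f(v)=f(w)$ for all $f\in K[V]^G$ exactly when $\overline{G\cdot v}$ and $\overline{G\cdot w}$ have a point in common.
\end{theorem}

\begin{definition}
In this situation we write $v\sim w$. The points $v$ with $v\sim 0$ form the {\it null cone}. All other points are called {\it semistable}.
\end{definition}

\begin{problem}[orbit closure problem]
Given $v,w\in V$, determine if $v\sim w$.
\end{problem}

Mulmuley conjectured that this problem has efficient algorithms in great generality \cite{GCT}. Polynomial time algorithms are known for simultaneous conjugation of matrices \cite{FS,DM}, for the left-right action on matrices \cite{AGLOW,DM}, and for tori \cite{BDMWW}. Lysikov and Walter showed that some actions on tensors are at least as hard as graph isomorphism \cite{LW}. Among the basic cases without a known efficient algorithm, they single out the action of three special linear groups on tensors of order three. That action is the subject of this paper.

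\begin{remark}
As in \cite{DM}, time is measured by the number of arithmetic operations and zero tests in $K$. A randomized algorithm samples from a finite set $S\subseteq K$ of size $2^{{\rm poly}(n)}$, and answers correctly with probability at least $2/3$.
\end{remark}

\subsection{Tensors of cubic format}
Let $n\geq 2$, and let $V$ be the space of trilinear forms $T$ on $K^n\times K^n\times K^n$. For a triple $g=(g_1,g_2,g_3)$ of $n\times n$ matrices, put
$$
(T\circ g)(x,y,z)=T(g_1x,g_2y,g_3z).
$$
This defines a right action of $G=\SL_n\times\SL_n\times\SL_n$ on $V$.

\subsubsection{Known algorithms}
Over $\C$, the relation $T\sim T'$ can be expressed by a sentence in $O(n^2)$ real variables, which Renegar's algorithm decides in time $2^{O(n^2\log n)}$ \cite{Ren}. We know of no better bound in the literature.

More is known about two neighboring problems. Membership in the null cone over $\C$ can be tested in singly exponential time by scaling \cite{BGOWW}. This numerical method does not compare two semistable tensors. Equality of $\GL_n^3$-orbits over a finite field ${\mathbb F}_q$ was first tested in time $q^{o(n^2)}$ by Sun \cite{Sun}. The exponent was lowered to $\widetilde O(n^{3/2})$ in \cite{IMQSZ}, and recently to $O(n)$ in \cite{Grp}. These algorithms search through finite sets for a group element that takes $T$ to $T'$. When only the closures of the orbits meet, no such element exists.

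\subsubsection{Our results}
In characteristic $0$ we replace the dimension of the group by its rank in the exponent, up to logarithmic factors.

\begin{theorem}\label{main}
The orbit closure problem for the action of $\SL_n\times\SL_n\times\SL_n$ on $n\times n\times n$ tensors has a randomized algorithm that takes time $2^{O(n\log^3n)}$ if ${\rm char}(K)=0$, and time $2^{O(n^{3/2}\log n)}$ in any characteristic.
\end{theorem}

This includes membership in the null cone in positive characteristic, where scaling is not available.

\begin{corollary}\label{forms}
The same bounds hold for the action of $\SL_n$ on symmetric trilinear forms and on alternating trilinear forms. In particular, they hold for cubic forms if ${\rm char}(K)\neq 2,3$.
\end{corollary}

The algorithm describes a curve in the group by a few moving vectors, from which the rest is computed by linear algebra. That few vectors suffice is a structural fact, which we state now. Put $W=K^n\oplus K^n\oplus K^n$. For $x\in W$, let $B_x$ be the Hessian matrix at $x$ of the cubic polynomial $(x_1,x_2,x_3)\mapsto T(x_1,x_2,x_3)$. We view $B_x$ both as a symmetric bilinear form on $W$ and as a map $W\to W^*$.

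\begin{definition}
Let $\Sigma=(B_1,\dots,B_L)$ be symmetric bilinear forms on $W$. For a subspace $U$, write $\Sigma U=\sum_i B_iU\subseteq W^*$. We call $U$ {\it isotropic} if every $B_i$ vanishes on $U\times U$. We call $\Sigma$ {\it expanding} if $\dim \Sigma U>\dim U$ for every nonzero isotropic $U$.
\end{definition}

\begin{theorem}\label{hessian}
Suppose ${\rm char}(K)=0$. There is $L=O(\log^2n)$ such that, for every semistable tensor $T$, the tuple $(B_{x_1},\dots,B_{x_L})$ is expanding for generic $x_1,\dots,x_L\in W$.
\end{theorem}

\begin{remark}
Theorem~\ref{main} falls short of the polynomial bound predicted in \cite{GCT}. Unlike the algorithms of \cite{DM}, it uses randomness and does not return a separating invariant. We have not proved Theorem~\ref{hessian} in positive characteristic, and this is the only reason for the weaker bound there.
\end{remark}

\subsection{Tensors with two long sides}
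Fix $k_1,\dots,k_s$. Let $\SL_p\times\SL_q\times\SL_{k_1}\times\dots\times\SL_{k_s}$ act on tuples of tensors of format $p\times q\times k_1\times\dots\times k_s$.

\subsubsection{Known algorithms}
For $s=0$ this is the left-right action treated by Derksen and Makam \cite{DM}. For the format $n\times n\times k$ with $k$ fixed, membership in the null cone over $\C$ can be tested in polynomial time \cite{BFGOWW}.

\subsubsection{Our results}
In the next theorem, taking a root of a univariate polynomial counts as one operation. Section~\ref{subfields} explains how to avoid this.

\begin{theorem}\label{bounded}
For fixed $k_1,\dots,k_s$, the orbit closure problem for this action has a deterministic polynomial time algorithm in every characteristic.
\end{theorem}

The proof depends on the fact that the algorithm of \cite{DM} returns a separating invariant.

\subsection{Organization}
Section~\ref{prelim} lists the results that we quote. Section~\ref{limits} gives an algorithm for equations that are only required to hold in a limit. In Section~\ref{algo} we deduce Theorem~\ref{main} from the existence of certain frames. These are constructed in Section~\ref{zero} in characteristic $0$, and in Section~\ref{any} in general. Theorem~\ref{bounded} is proved in Section~\ref{two}.

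\section{Preliminaries on limits and on matrix semi-invariants}\label{prelim}

\subsection{Limits}
Let $\KK=K((t))$ and $\OO=K[[t]]$, with valuation $\val$. A vector over $\KK$ is {\it integral} if its entries lie in $\OO$. It then {\it tends to} its reduction modulo $t$. We use curve selection in the following form. If $\alpha:X\to K^M$ is a morphism of varieties, then $y\in\overline{\alpha(X)}$ exactly when $\alpha(x)$ tends to $y$ for some $x\in X(\KK)$.

If a reductive group acts on an affine variety, the invariant ring is finitely generated. The quotient map is surjective and takes closed stable subsets to closed subsets \cite{GIT}. We also need two consequences of Kempf's work.

\begin{theorem}[\cite{Kempf}]\label{kempf}\
\begin{enumerate}
\item If a reductive group acts on an affine variety, then every point is taken to a point of a closed orbit as the limit under some one-parameter subgroup.
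\item Let $T\neq0$ be a tensor in the null cone. Then $T$ is driven to $0$ by a one-parameter subgroup of $G$ whose triple of weight filtrations is preserved by every element of $\GL_n^3\rtimes S_3$ that fixes $T$.
\end{enumerate}
\end{theorem}

The stabilizer in $\GL_n^3$ of the unit tensor $I=\sum_i x_iy_iz_i$ acts irreducibly on each of the three spaces. So $I$ is semistable by (2).

Put $\delta(g)=\det(g_1)\det(g_2)\det(g_3)$. The degree $d$ of a nonzero homogeneous invariant $f\in K[V]^G$ is a multiple of $n$, and
\begin{equation}\label{weight}
f(T\circ g)=\delta(g)^{d/n}f(T)
\end{equation}
for every triple of matrices $g$.

\subsection{Matrix semi-invariants}
The invariants of $\SL_p\times\SL_q$ on $\Mat_{p,q}^m$ are spanned by the constants and the functions
$$
f_Y(X)=\det\Big(\sum_i Y_i\otimes X_i\Big),\qquad Y\in\Mat_{a,b}^m,\quad ap=bq,
$$
see \cite{DW,DZ}. For $p=q=\ell$ we denote this ring by $R(\ell,m)$. A subspace $U$ is {\it shrunk} by $X\in\Mat_{\ell,\ell}^m$ if $\dim\sum_iX_iU<\dim U$.

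\begin{theorem}\label{matrices}\
\begin{enumerate}
\item {\rm(\cite{DM1})} A tuple $X$ is in the null cone exactly when it shrinks some subspace. Otherwise, $f_Y(X)\neq 0$ for some $Y\in\Mat_{\ell,\ell}^m$.
\item {\rm(\cite{IQS})} One can find either a shrunk subspace or such a $Y$ in deterministic polynomial time.
\item {\rm(\cite{DM2})} The ring $R(\ell,m)$ is generated in degrees at most $m\ell^4$.
\item {\rm(\cite{DM})} One can decide in deterministic polynomial time if $X\sim X'$. If not, one obtains a separating invariant of polynomial degree, given by an arithmetic circuit of polynomial size.
\end{enumerate}
\end{theorem}

\section{An algorithm for solving equations in the limit}\label{limits}

\begin{definition}
Let $\varphi=(\varphi_1,\dots,\varphi_a)$ and $\psi=(\psi_1,\dots,\psi_b)$ be polynomials in $K[x_1,\dots,x_r]$. The system $(\varphi;\psi)$ is {\it solvable in the limit} if there is $x\in\KK^r$ such that $\varphi(x)$ tends to $0$ and $\psi(x)$ is integral.
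\end{definition}

A finite extension of $\KK$ is again a Laurent series field over $K$. So we get the same notion if we allow $x\in\overline{\KK}^r$.

Without $\psi$, this is the approximate satisfiability problem of Guo, Saxena and Sinhababu \cite{GSS}. We need a running time whose exponent is linear in $r$. We obtain it from a deformation like the one in Canny's generalized characteristic polynomial \cite{Canny}.

\begin{algorithm}\label{limit.algo}\ \\
{\bf Input:} A system $(\varphi;\psi)$ of degree at most $D$, where $D\geq2$. Put $\Delta=(D+1)^r$.
\begin{description}
\item[Step 1] Let $(h_1,\dots,h_M)=(\varphi_1/t,\dots,\varphi_a/t,\psi_1,\dots,\psi_b)$. Pick $A_{ij},\omega_j\in S$ at random, for $i\leq r$ and $j\leq M$.
\item[Step 2] With a new indeterminate $s$, form the algebra
$$
E=K[t^{-1},s][x_1,\dots,x_r]\Big/\Big(x_i^{D+1}-s\sum_jA_{ij}h_j\ :\ i\leq r\Big).
$$
Compute the characteristic polynomial $\chi(Z)$ of multiplication by $h=\sum_j\omega_jh_j$ on $E$.
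\item[Step 3] Substitute $s=t^{-e_0}$, where $e_0=\Delta((r+1)D+1)+1$. Answer yes if some positive power of $Z$ has a coefficient whose valuation is at most that of the constant coefficient. Otherwise answer no.
\end{description}
\end{algorithm}

\begin{proposition}\label{limit.prop}
Algorithm~\ref{limit.algo} decides solvability in the limit in time $(a+b)D^{O(r)}$, with error probability at most $r\Delta/|S|$.
\end{proposition}

\begin{proof}
The relations have pairwise coprime leading monomials $x_i^{D+1}$. So $E$ is free over $K[t^{-1},s]$ on the $\Delta$ monomials with all exponents at most $D$. To multiply by $h$, we reduce the $D^{O(r)}$ monomials of degree at most $(r+1)D$. A reduction step lowers the degree in $x$, and raises the degrees in $s$ and $t^{-1}$ by at most one. Hence $\chi$ has degree less than $e_0$ in both $s$ and $t^{-1}$. It can be computed within the stated time by a division-free determinant algorithm.

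It also follows that Step 3 gives the same answer for every substitution $s=t^{-e}$ with $e\geq e_0$. After such a substitution, the roots of $\chi$ are the values of $h$ at the solutions in $\overline{\KK}^r$ of
\begin{equation}\label{deformed}
t^ex_i^{D+1}=\sum_jA_{ij}h_j(x),\qquad i\leq r.
\end{equation}
There are at most $\Delta$ solutions. By the Newton polygon, the answer is yes exactly when $\val h(x)\geq0$ for one of them.

Suppose that $(\varphi;\psi)$ is not solvable in the limit. Then at each solution of \eqref{deformed}, some $h_j$ has negative valuation. The same holds for $h$, unless $\omega$ lies in a certain hyperplane. The probability of a wrong answer is at most $\Delta/|S|$.

Now suppose that $x^0$ is a solution in the limit. Fix $e\geq e_0$ such that all $t^e(x^0_i)^{D+1}$ are integral. Let $X\subseteq K\times K^r\times K^M$ be the closure of the image of
$$
K^*\times K^r\ni(t,x)\longmapsto\big(t,\ (t^ex_i^{D+1})_i,\ (h_j(t,x))_j\big).
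$$
It is irreducible of dimension $r+1$. Its fiber $X_0$ over $t=0$ is nonempty because of $x^0$, and so it has pure dimension $r$. The closure of $X$ in ${\mathbb A}^1\times{\mathbb P}^{r+M}$ is flat over ${\mathbb A}^1$. Its generic fiber is parametrized by polynomials of degree at most $D+1$ in $r$ variables, so that fiber has degree at most $\Delta$. Therefore $\deg X_0\leq\Delta$.

The subspaces $P_A=\{(y,z):y=Az\}$ form a dense open set in the Grassmannian of subspaces of codimension $r$ in $K^r\times K^M$. The part of $X_0$ at infinity has dimension $r-1$. Its Chow form gives a nonzero polynomial in $A$, of degree at most $r\Delta$, that vanishes when $P_A$ meets $X_0$ at infinity. So with probability at least $1-r\Delta/|S|$, the set $P_A\cap X_0$ is finite and nonempty.

Assume this holds. Every component of $X\cap(K\times P_A)$ has dimension at least one. So this variety contains a curve through a point of $X_0$ on which $t$ is not constant. A branch of this curve is a point $(t,y,z)$ of $X$ over $\overline{\KK}$, with $y=Az$ and with coordinates of nonnegative valuation. The ring $K(t)[x]$ is integral over $K(t)[x_1^{D+1},\dots,x_r^{D+1}]$, so this point lifts to some $x\in\overline{\KK}^r$. Then $x$ solves \eqref{deformed} and $\val h(x)\geq0$.
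\end{proof}

\section{Orbit closure problem for tensors of cubic format}\label{algo}

If we take the entries of two group elements as unknowns, Proposition~\ref{limit.prop} gives time $2^{O(n^2\log n)}$. To do better, we use a version of the classical method of moving frames (see \cite{FO}) that is compatible with limits.

\begin{definition}
A {\it frame with $r$ parameters} is a polynomial map $\gamma:V\times K^r\to\Mat_{n,n}^3$. It {\it captures} $T_0\in V$ if there is $\kappa\in G$ with the following property. For all $T\in V(\KK)$ and $g\in\GL_n(\KK)^3$ such that $T\circ g$ tends to $T_0$, there is $p\in\KK^r$ such that $g^{-1}\gamma(T,p)$ tends to $\kappa$.
\end{definition}

In this situation $T\circ\gamma(T,p)$ tends to $T_0\circ\kappa$, which depends on neither $T$ nor $g$. The next theorem is proved in Sections~\ref{zero} and~\ref{any}.

\begin{theorem}\label{frames}
In time $n^{O(n)}$ one can generate a random list of frames with $r$ parameters, such that any fixed semistable tensor is captured by a member of the list with probability at least $1-9n^2/|S|$. Each frame is given by an arithmetic circuit of size and degree polynomial in $n$. We can take $r=O(n\log^2n)$ if ${\rm char}(K)=0$, and $r=O(n^{3/2})$ in any characteristic.
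\end{theorem}

No frame with few parameters captures $0$. To handle the null cone, we perturb the tensor and apply semistable reduction.

\begin{lemma}\label{perturb}
Let $T$ be in the null cone. There are $u\in t\OO$ and $g\in\GL_n(\KK)^3$ such that $\val\delta(g)<0$ and $(T+uI)\circ g$ tends to a semistable tensor.
\end{lemma}

\begin{proof}
Let $f_1,\dots,f_c$ be homogeneous generators of $K[V]^G$, of degrees $d_i>0$. The polynomials $f_i(T+tI)$ vanish at $t=0$. They are not all zero, because $I$ is semistable. Write $\min_i \val f_i(T+tI)/d_i=b/a$ with positive integers $a,b$. Then the values of the $f_i$ at $t^{-b}(T+t^aI)$ are integral, and not all of them tend to $0$.

Let $Z\subseteq V\times K^2$ be the closure of
$$
\{(v^{-1}(T+uI)\circ g,\ u,\ v)\ :\ g\in G,\ u\in K,\ v\in K^*\}.
$$
Since $Z$ is $G$-stable, its image in $\Spec K[V]^G\times K^2$ is closed. By the first paragraph, $Z$ therefore contains a point $(T_0,0,0)$ with $T_0$ semistable. Curve selection gives $u,v\in t\OO$, $v\neq0$, and $g\in G(\KK)$ such that $v^{-1}(T+uI)\circ g$ tends to $T_0$. Now replace $g_1$ by $v^{-1}g_1$.
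\end{proof}

\begin{algorithm}\label{main.algo}\ \\
{\bf Input:} $T,T'\in V$.
\begin{description}
\item[Step 1] Generate the list of frames from Theorem~\ref{frames}.
\item[Step 2] For each frame $\gamma$, take unknowns $p,u,w$ and put $c=\gamma(T+uI,p)$. Apply Algorithm~\ref{limit.algo} to
$$
\varphi=(u,\ w,\ w\,\delta(c)-1),\qquad \psi=(T+uI)\circ c.
$$
Mark $T$ if the answer is yes for some frame. Do the same for $T'$.
\item[Step 3] If both tensors are marked, output $T\sim T'$. If just one is marked, output $T\not\sim T'$. If neither is marked, continue.
\item[Step 4] For each frame $\gamma$, take unknowns $p,p'$ and put $c=\gamma(T,p)$ and $c'=\gamma(T',p')$. Apply Algorithm~\ref{limit.algo} to
$$
\varphi=\big(T\circ c-T'\circ c',\ (\det c_i-1)_i,\ (\det c_i'-1)_i\big),\qquad\psi=T\circ c.
$$
Output $T\sim T'$ if the answer is yes for some frame, and $T\not\sim T'$ otherwise.
\end{description}
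\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{main}]
There are $n^{O(n)}$ systems. Each consists of $O(n^3)$ polynomials of degree $n^{O(1)}$ in $O(r)$ unknowns. They can be expanded by interpolation and tested in time $n^{O(r)}$, which is the claimed bound. The argument below involves at most three semistable limits $T_0$, each chosen independently of the random choices. For a suitable $|S|=2^{{\rm poly}(n)}$, with probability at least $2/3$ these limits are captured and all tests are answered correctly. Assume this happens.

Suppose a system in Step 2 has a solution in the limit. Then $\val\delta(c)<0$, while $(T+uI)\circ c$ is integral. By \eqref{weight}, $f(T+uI)\in t\OO$ for every homogeneous invariant $f$ of positive degree. As $u$ tends to $0$, we get $f(T)=0$. So $T$ is in the null cone.

Conversely, let $T$ be in the null cone, and take $u$ and $g$ from Lemma~\ref{perturb}. A frame that captures the limit gives $p$ with $g^{-1}c\in\GL_n(\OO)^3$. Then $(p,u,1/\delta(c))$ is a solution in the limit. Thus a tensor is marked exactly when it is in the null cone, and Step 3 is correct.

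Suppose a system in Step 4 has a solution in the limit. Then $T\circ c$ and $T'\circ c'$ tend to the same tensor, and $\delta(c)$ and $\delta(c')$ tend to $1$. By \eqref{weight}, all invariants agree on $T$ and $T'$.

Conversely, let $T$ and $T'$ be semistable, and let $T_0$ lie in both orbit closures. Then $T_0$ is semistable. By curve selection, $T\circ g$ and $T'\circ g'$ tend to $T_0$ for some $g,g'\in G(\KK)$. A frame that captures $T_0$ gives $p,p'$ such that $g^{-1}c$ and $g'^{-1}c'$ tend to the same $\kappa\in G$. Then $(p,p')$ is a solution in the limit.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{forms}]
A symmetric or alternating form is fixed by cyclic permutations of its arguments. If it is nonzero and in the null cone of $G$, the three filtrations in Theorem~\ref{kempf}(2) coincide. So it is in the null cone of the diagonal $\SL_n$. The converse is clear, and hence Steps 1--3 apply unchanged. In Step 4, replace $c$ by $(c_1,c_1,c_1)$ and $c'$ by $(c_1',c_1',c_1')$. The last two paragraphs of the proof above now apply with $g$ and $g'$ in the diagonal $\SL_n(\KK)$.
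\end{proof}

\section{Frames in characteristic zero}\label{zero}
In this section $N=3n=\dim W$.

\subsection{Hessians of a semistable tensor}
We sample Hessians much as one samples generators for an expander graph. The expansion itself comes from the symmetry of the third derivative.

\begin{proof}[Proof of Theorem~\ref{hessian}]
By the Lefschetz principle we may take $K=\C$. Grassmannians are complete, so the pairs $(T,(x_1,\dots,x_L))$ that give an expanding tuple form an open set. The tensors that admit such a tuple then form a $G$-stable open set. It therefore suffices to find one expanding tuple for one tensor in each nonzero closed orbit. By the Kempf--Ness theorem \cite{KN}, such an orbit contains a tensor whose slices, in each of the three directions, are orthogonal and of equal norm.

Let $T$ be such a tensor. The form $\tau(x,u,v)=B_x(u,v)$ is symmetric in all three arguments. After rescaling $T$, its entries satisfy
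\begin{equation}\label{balanced}
\sum_{b,c}\tau_{abc}\overline{\tau_{a'bc}}=\begin{cases}1&\text{if }a=a',\\0&\text{otherwise.}\end{cases}
\end{equation}
For subspaces $U,U',U''$, let $\mu(U,U',U'')$ be the squared norm of the restriction of $\tau$ to $U\times U'\times U''$. This is symmetric in its arguments and additive over orthogonal decompositions. By \eqref{balanced}, $\mu(U,W,W)=\dim U$.

Let $H_a=B_{e_a}$ for the standard basis $e_1,\dots,e_N$, and put $\Phi(X)=\sum_aH_aXH_a^*$. Equation \eqref{balanced} gives $\sum_aH_aH_a^*=\sum_aH_a^*H_a={\rm Id}$. We claim that for some $L=O(\log^2N)$ there are $x_1,\dots,x_L$ such that $\widehat\Phi(X)=\frac1L\sum_iB_{x_i}XB_{x_i}^*$ satisfies
\begin{equation}\label{sample}
\|\widehat\Phi({\rm Id})-{\rm Id}\|\leq\tfrac1{10},\qquad \|\widehat\Phi(X)-\Phi(X)\|_F\leq\tfrac1{10}\|X\|_F\quad\text{for all }X.
\end{equation}
Here $\|\cdot\|$ is the operator norm and $\|\cdot\|_F$ is the Frobenius norm.

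Let $x\in\{\pm1\}^N$ be uniform, and put $Q(x)=(B_x\otimes\overline{B_x})\oplus B_xB_x^*$. Its mean is $\Phi\oplus{\rm Id}$, and $\|Q(x)\|\leq\|B_x\|_F^2=N$. The bound for Rademacher series \cite[Theorem 4.1.1]{Tropp} gives $\Pr(\|B_x\|>\sigma)\leq2Ne^{-\sigma^2/2}$. Take $\sigma^2=2\ln(40N^2)$, and replace $x$ by $0$ whenever $\|B_x\|>\sigma$. This moves the mean of $Q$ by at most $1/20$.

Now $\|Q\|\leq\sigma^2$. We also have $QQ^*\preceq\sigma^2\big((B_xB_x^*\otimes{\rm Id})\oplus B_xB_x^*\big)$, so $\|{\mathbb E}\,QQ^*\|\leq\sigma^2$. In the same way $\|{\mathbb E}\,Q^*Q\|\leq\sigma^2$. By the matrix Bernstein inequality \cite[Corollary 6.2.1]{Tropp}, the average of $L$ independent copies of $Q$ has expected distance
$$
O\Big(\sqrt{\sigma^2\log N/L}+\sigma^2\log N/L\Big)
$$
from its mean. This is at most $1/20$ for some $L=O(\log^2N)$, which proves the claim.

Let $\Sigma=(B_{x_1},\dots,B_{x_L})$. Suppose $U$ is isotropic of dimension $e>0$ and $\dim\Sigma U\leq e$. Let $F\subseteq W$ be the annihilator of $\Sigma U$, and let $C$ be the Hermitian orthogonal complement of $F$. Then $U\subseteq F$ and $\dim C\leq e$.

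Write $P_U$ and $P_C$ for the orthogonal projections. The restriction of a bilinear form $B$ to $U\times C$ has squared norm $\Tr(\overline{P_U}BP_CB^*)$. The forms in $\Sigma$ vanish on $U\times F$, so \eqref{sample} gives
$$
\Tr\big(\overline{P_U}\,\widehat\Phi(P_C)\big)=\Tr\big(\overline{P_U}\,\widehat\Phi({\rm Id})\big)\geq 0.9\,e.
$$
Both projections have Frobenius norm at most $\sqrt e$. Using \eqref{sample} again,
$$
\mu(W,U,C)=\Tr\big(\overline{P_U}\,\Phi(P_C)\big)\geq0.8\,e.
$$
Hence $\mu(W,U,F)\leq0.2\,e$. By symmetry,
$$
\mu(C,U,C)\geq\mu(W,U,C)-\mu(F,U,W)\geq0.6\,e.
$$
As $U$ and $C$ are orthogonal, we reach the contradiction
$$
e\geq\dim C=\mu(C,W,W)\geq\mu(C,U,C)+\mu(C,C,U)\geq1.2\,e.\qedhere
$$
\end{proof}

\subsection{Expanding tuples have a cyclic vector}
Call a subspace $U$ {\it tight} for $\Sigma$ if $\dim\Sigma U=\dim U$. The next proof uses the algebra of adjoints, a standard tool in isometry testing (see \cite{IQ}).

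\begin{lemma}\label{tight}
An expanding tuple shrinks no subspace, and has only finitely many tight subspaces.
\end{lemma}

\begin{proof}
The function $d(U)=\dim\Sigma U-\dim U$ is submodular, so its minimizers are closed under intersection. Let $U^\perp\subseteq W$ be the annihilator of $\Sigma U$. By symmetry, $\Sigma U^\perp$ annihilates $U$, and so $d(U^\perp)\leq d(U)$. If $U$ is a minimizer, then $U\cap U^\perp$ is an isotropic minimizer. The minimum is at most $d(0)=0$, so $U\cap U^\perp=0$ and the minimum equals $0$. Thus no subspace is shrunk, and $W=U\oplus U^\perp$ for every tight $U$.

In particular, $\Sigma W=W^*$. Let ${\mathcal A}$ be the algebra of all $P\in{\rm End}(W)$ for which there is $P^\dagger$ with $B_i(Pu,v)=B_i(u,P^\dagger v)$ for all $i,u,v$. The map $P^\dagger$ is unique, and $\dagger$ is a $K$-linear involution of ${\mathcal A}$. We have $d(PW)=\rk P^\dagger-\rk P$. This is nonnegative for both $P$ and $P^\dagger$, so $PW$ is tight. If $P^\dagger P=0$, then $PW$ is also isotropic. We conclude that
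\begin{equation}\label{aniso}
P^\dagger P=0\ \Longrightarrow\ P=0.
\end{equation}

If the radical of ${\mathcal A}$ were nonzero, its last nonzero power would violate \eqref{aniso}. So ${\mathcal A}$ is a product of matrix algebras. Applying \eqref{aniso} to the primitive central idempotents shows that $\dagger$ preserves each factor. On a factor $\Mat_{a,a}$, the involution is the adjoint for some bilinear form on $K^a$. If $a\geq2$, this form has a nonzero isotropic vector, and a map onto the line through that vector violates \eqref{aniso}.

So ${\mathcal A}$ is a product of copies of $K$, and has finitely many idempotents. Each tight $U$ is the image of one of them, namely the projection onto $U$ along $U^\perp$.
\end{proof}

\begin{lemma}\label{cyclic}
Let $\Sigma$ be expanding. For generic $Y\in\Mat_{N,N}^L$, the map $\Lambda=\sum_iY_i\otimes B_i$ is invertible. Whenever it is, let $R_{ab}:W^*\to W$ be the blocks of $\Lambda^{-1}$. Then some $v\in W$ lies in no proper subspace that is stable under all the maps $R_{ab}B_i$.
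\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{tight} and Theorem~\ref{matrices}(1). If $U$ is stable under all $R_{ab}B_i$, then $\Lambda^{-1}$ maps $(\Sigma U)^N$ into $U^N$. So $U$ is tight. Take $v$ outside the finitely many proper tight subspaces.
\end{proof}

\subsection{Construction of the frames}
\begin{proof}[Proof of Theorem~\ref{frames} in characteristic $0$]
Pick $Y\in\Mat_{N,N}^L$ with random entries from $S$. The parameters are vectors $x_1,\dots,x_L,v\in W$ and scalars $s_0,s_1,s_2,s_3$. Thus $r=N(L+1)+4$. From $T$ and the parameters, form $\Lambda=\sum_iY_i\otimes B_{x_i}$ and
$$
M_{abi}=s_0\Adj(\Lambda)_{ab}\,B_{x_i},
$$
where $\Adj(\Lambda)_{ab}$ is an $N\times N$ block of the adjugate.

A {\it pattern} specifies how to build $v_1,\dots,v_N$, where $v_1=v$ and each later vector is some $M_{abi}$ times an earlier one. It also specifies three subsets $J_1,J_2,J_3\subseteq\{1,\dots,N\}$ of size $n$. Let $\gamma_k$ be $s_k$ times the $n\times n$ matrix whose columns are the components, in the $k$-th summand of $W$, of the vectors $v_j$ with $j\in J_k$. There are $n^{O(n)}$ patterns. Each gives a frame of polynomial size and degree.

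Let $T_0$ be semistable. By Theorem~\ref{hessian}, fix $x^0_1,\dots,x^0_L$ at which its Hessians are expanding. The determinant of the corresponding matrix $\Lambda$ is a nonzero polynomial in $Y$ of degree $N^2=9n^2$. Assume it does not vanish at our $Y$, and take $v^0$ from Lemma~\ref{cyclic}. Set $s_0=1/\det\Lambda$. As long as the vectors built so far do not span $W$, their span is not stable under all $M_{abi}$. So for some pattern, $v_1,\dots,v_N$ is a basis and all three matrices of columns are invertible. Choose $s_1,s_2,s_3\in K$ so that the resulting triple $\kappa$ lies in $G$.

Suppose $T\circ g$ tends to $T_0$. Evaluate this frame at $T\circ g$, with parameters $x_i^0,v^0,s_1,s_2,s_3$, and with $s_0$ equal to the reciprocal of the corresponding determinant. That determinant is a unit of $\OO$, so the value $\kappa(t)$ tends to $\kappa$.

Now view $g$ as a block diagonal map on $W(\KK)$. The Hessian of $T\circ g$ at $x$ is $g^{\sf T}B_{gx}\,g$, where $B$ refers to $T$. Evaluate the frame at $T$, with parameters $gx_i^0,gv^0,s_1,s_2,s_3$, and with $s_0$ again the reciprocal of the determinant. Compared to the previous evaluation, each $M_{abi}$ becomes $gM_{abi}g^{-1}$ and each $v_j$ becomes $gv_j$. The value is therefore $g\kappa(t)$. So the frame captures $T_0$.
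\end{proof}

\section{Frames in arbitrary characteristic}\label{any}
Here we restrict the slices of a tensor to small subspaces on both sides, an idea from the isomorphism tests in \cite{Sun,IMQSZ}. For a semistable tensor this loses no information. The tangent space argument in the next lemma is the one used in \cite{AKZ,CM} to compare notions of rank.

\begin{lemma}\label{lowrank}
If $T$ is semistable, then $X_\rho=\{x\in K^n:\rk T(x,\cdot,\cdot)\leq\rho\}$ has dimension at most $2\rho$.
\end{lemma}

\begin{proof}
Suppose $T$ vanishes on $U_1\times U_2\times U_3$. Let $g_1$ act by $t^{-1}$ on $U_1$ and by $1$ on a complement. For $k=2,3$, let $g_k$ act by $1$ on $U_k$ and by $t$ on a complement. Then $T\circ g$ is integral. By \eqref{weight} and semistability, $\val\delta(g)\geq0$. This says that $\dim U_1\leq\codim U_2+\codim U_3$.

Take a component of $X_\rho$, and a point $x$ on it at which the rank $\rho'\leq\rho$ is largest. Let $U_2$ and $U_3$ be the left and right kernels of $T(x,\cdot,\cdot)$, and let $U_1$ be the Zariski tangent space of the component at $x$. Differentiating the minors of size $\rho'+1$ shows that $T$ vanishes on $U_1\times U_2\times U_3$. Hence $\dim U_1\leq2\rho'$.
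\end{proof}

\begin{lemma}\label{span}
Let $T$ be semistable and let $j>\max(4,\sqrt{2n})$ be an integer. For generic $y_1,\dots,y_j,z_1,\dots,z_j\in K^n$, the linear forms $T(\cdot,y_a,z_b)$ span $(K^n)^*$.
\end{lemma}

\begin{proof}
Fix $x\neq0$ and let $\rho$ be the rank of $T(x,\cdot,\cdot)$. We have $\rho\geq1$ by Lemma~\ref{lowrank}. The tuples $y$ for which the forms $T(x,y_a,\cdot)$ span a space of dimension $i$ have codimension $(j-i)(\rho-i)$. For each such $y$, the equations $T(x,y_a,z_b)=0$ impose $ij$ independent conditions on $z$. By considering $i\geq j/2$ and $i<j/2$ separately, we see that
$$
(j-i)(\rho-i)+ij\geq\tfrac12\min(j^2,j\rho)>\min(n,2\rho).
$$
The vectors $x$ of rank $\rho$ form a set of dimension at most $\min(n,2\rho)$. So for generic $(y,z)$, no $x\neq0$ satisfies all the equations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{frames} in arbitrary characteristic]
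Take the least $j$ allowed in Lemma~\ref{span}. The parameters are scalars $s_1,s_2,s_3$ and a collection $\zeta$ of $j$ vectors in each of the three spaces. Thus $r=3nj+3$. A pattern chooses $n$ pairs $(a,b)$ for each of the three directions, so there are $n^{O(n)}$ patterns. Let $F_1(T,\zeta)$ be the matrix whose rows are the chosen forms $T(\cdot,y_a,z_b)$, and define $F_2$ and $F_3$ likewise. Put $\gamma_k=s_k\Adj F_k(T,\zeta)$.

Let $T_0$ be semistable. By Lemma~\ref{span}, there are $\zeta^0$ and a pattern for which all $F_k(T_0,\zeta^0)$ are invertible. Choose $u_k\in K^*$ so that $\kappa_k=u_kF_k(T_0,\zeta^0)^{-1}$ has determinant $1$.

Suppose $T\circ g$ tends to $T_0$. We have $F_k(T,g\zeta^0)g_k=F_k(T\circ g,\zeta^0)$. Taking $\zeta=g\zeta^0$ and $s_k=u_k/\det F_k(T,\zeta)$, we get $g_k^{-1}\gamma_k=u_kF_k(T\circ g,\zeta^0)^{-1}$. This tends to $\kappa_k$.
\end{proof}

\section{Orbit closure problem for tensors with two long sides}\label{two}
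Fix $H=\SL_{k_1}\times\dots\times\SL_{k_s}$. We view the inputs as points $A,A'\in\Mat_{p,q}^m$, with $H$ acting on the index of the matrices. Let $R$ be the ring of $\SL_p\times\SL_q$-invariants. The invariants of the whole group form the ring $R^H$.

Let $\ell={\rm lcm}(p,q)$. Send a tuple $X$ to the tuple of all $\ell\times\ell$ matrices $X_i\otimes E$, where $E$ runs through the matrix units of size $(\ell/p)\times(\ell/q)$. By the description of semi-invariants as determinants, $R$ is the pullback of $R(\ell,m\ell^2/pq)$ under this linear map. We apply Theorem~\ref{matrices} to $R$ in this way.

\subsection{Computing limits in the quotient}
A tuple $X(t)$ over $K[t,t^{-1}]$ {\it has the limit $X^0$ in the quotient} if $f(X(t))$ tends to $f(X^0)$ for every $f\in R$. The next procedure is a form of Langton's elementary modifications \cite{Langton}. Hirai uses the same method to compute degrees of noncommutative determinants \cite{Hirai}.

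\begin{lemma}\label{reduce}
Suppose the exponents of $t$ in $X(t)$ lie in $[-e,e]$. In deterministic time polynomial in $p,q,m,e$, one can find either a limit in the quotient, given as a tuple of $\ell\times \ell$ matrices, or an invariant $f_Y$ of degree $\ell^2$ such that $f_Y(X(t))$ has a pole at $0$.
\end{lemma}

\begin{proof}
We may assume that the matrices are $\ell\times\ell$. We maintain a tuple $Z$ over $K[t]$ and an integer $c$ such that $f(X)=t^{-cd}f(Z)$ for every invariant $f$ of degree $d\ell$. Start with $Z=t^eX$ and $c=e\ell$.

If $c<0$, the limit is $0$. Otherwise apply Theorem~\ref{matrices}(2) to $Z(0)$. Suppose it returns $Y$ with $f_Y(Z(0))\neq0$. If $c=0$, the limit is $Z(0)$. If $c>0$, then $f_Y(X)$ has a pole.

Suppose instead that it returns a shrunk subspace. After a change of bases in $\SL_\ell(K)\times\SL_\ell(K)$, the matrices $Z_i(0)$ have a common $a\times b$ block of zeros with $a+b=\ell+1$. Multiply the other $\ell-b$ columns of $Z$ by $t$, and divide the $a$ rows by $t$. The entries remain polynomials, and their degrees grow by at most one. Invariants of degree $d\ell$ are multiplied by $t^{-d}$, so we lower $c$ by one and repeat. There are at most $e\ell+1$ rounds.
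\end{proof}

\begin{lemma}\label{list}
One can compute a list of polynomially many one-parameter subgroups of $H$ with the following property. We have $A\sim A'$ exactly when there are $\lambda,\lambda'$ in the list and $g,g',h\in H$ such that $\lambda(t)gA$ and $h\lambda'(t)g'A'$ have a common limit in the quotient.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{kempf}(1) to the action of $H$ on $\Spec R$. This gives the criterion, with $\lambda,\lambda'$ ranging over all diagonal one-parameter subgroups. By Theorem~\ref{matrices}(3), $\Spec R$ embeds equivariantly in a representation of $H$ whose weights have polynomially bounded coordinates. The existence and the value of a limit depend only on the signs of the pairings of $\lambda$ with these weights. The rank of $H$ is fixed. So by Cramer's rule, every sign pattern that occurs is attained by some $\lambda$ with polynomially bounded coordinates. We list all of these.
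\end{proof}

\subsection{The algorithm}
We cannot write down generators of $R$, so we collect invariants as they are needed. Fix $\lambda,\lambda'$. For $f\in R$, expand $f(\lambda(t)gA)$ and $f(h\lambda'(t)g'A')$ in powers of $t$. Let ${\mathcal E}(f)$ consist of the coefficients of all negative powers, together with the difference of the two constant terms. These are polynomials in the entries of $g,g',h$.

\begin{algorithm}\label{bounded.algo}\ \\
{\bf Input:} $A,A'$, and $\lambda,\lambda'$ from Lemma~\ref{list}. Start with ${\mathcal E}=\emptyset$.
\begin{description}
\item[Step 1] Find a common zero $(g,g',h)\in H^3$ of ${\mathcal E}$. If there is none, answer no.
\item[Step 2] Apply Lemma~\ref{reduce} to $\lambda(t)gA$ and $h\lambda'(t)g'A'$. If it returns an invariant $f$ with a pole, add ${\mathcal E}(f)$ to ${\mathcal E}$ and go to Step 1.
\item[Step 3] Apply Theorem~\ref{matrices}(4) to the two limits. If they are equivalent, answer yes. Otherwise let $f$ be the separating invariant, add ${\mathcal E}(f)$ to ${\mathcal E}$ and go to Step 1.
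\end{description}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{bounded}]
A triple $(g,g',h)$ gives a common limit exactly when it is a zero of ${\mathcal E}(f)$ for every $f\in R$. By Lemma~\ref{list}, $A\sim A'$ exactly when Algorithm~\ref{bounded.algo} answers yes for some $\lambda,\lambda'$.

The degrees of the invariants found in Steps 2 and 3 are bounded by a fixed polynomial in the input size. So ${\mathcal E}$ stays inside a space of polynomials of polynomially bounded degree in a fixed number of variables. This space has polynomial dimension. Each round that does not stop adds a polynomial that is nonzero at the current triple, and hence is outside the span of ${\mathcal E}$. So there are polynomially many rounds.

The number of variables is fixed, so ${\mathcal E}(f)$ can be computed by interpolation in polynomial time. For the same reason, Step 1 takes polynomial time by elimination \cite{Heintz}.
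\end{proof}

\subsection{Inputs over a subfield}\label{subfields}
Suppose the input is defined over a sufficiently large subfield $K_0\subseteq K$. Orbit closures are still taken over $K$.

Algorithm~\ref{main.algo} stays inside $K_0$ if $S\subseteq K_0$. It only expands polynomials and determinants whose degrees are within its time bound. So over $\Q$ or a finite field, the bounds of Theorem~\ref{main} also hold for bit operations, up to a factor polynomial in the length of the input. A small finite field is first replaced by an extension of polynomial degree.

Algorithm~\ref{bounded.algo} takes roots only in Step 1. In place of a point, one can use a nonzero quotient algebra $E$ of $K_0[H^3]/({\mathcal E})$ of polynomial dimension, and run Steps 2 and 3 over $E$. An element that is tested for zero counts as nonzero if it is a unit. Otherwise we pass to the quotient of $E$ by that element. We then add to ${\mathcal E}$ the coordinates of the new polynomials in a $K_0$-basis of $E$. This uses polynomially many operations in $K_0$.

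\end{document}
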